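\documentclass[12pt, leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Counting $k$-Near-Perfect Numbers Uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A natural number is $k$-near-perfect if it equals the sum of its proper divisors once at most $k$ of them are discarded. Cohen, Cordwell, Epstein, Kwan, Lott and Miller found the order of magnitude of the count of these numbers up to $x$ for each fixed $k\ge4$. We prove an asymptotic formula that holds uniformly for all $k\ge 4$, with no restriction on $k$ in terms of $x$. For $k\le(\log x)^{1-\epsilon}$ we obtain a complete asymptotic expansion. It follows that the proportion of pseudoperfect numbers up to $x$ that are $k$-near-perfect passes from $0$ to $1$ near $k=(\log x)^{\log 2}$ according to a Gaussian law. We also count the pseudoperfect numbers that remain after this threshold.
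\end{abstract}

\section{Introduction}

A perfect number is the sum of all of its proper divisors. Sierpi\'nski \cite{Si} called a number \emph{pseudoperfect} if it is the sum of some of them. The set $\cP$ of pseudoperfect numbers has an asymptotic density $\delta>0$; see Erd\H{o}s \cite{Er} and Benkoski and Erd\H{o}s \cite{BeEr}. Between the two notions lie the \emph{$k$-near-perfect numbers} of Pollack and Shevelev \cite{PoSh}, for which at most $k$ proper divisors are left out of the sum. Let $N(k;x)$ be the set of these numbers up to $x$. As $k$ increases, it grows from the set of perfect numbers up to $x$ to the set $\cP(x):=\cP\cap[1,x]$.

Previous estimates concern fixed $k$. Pollack and Shevelev proved that $\#N(k;x)\ll_k x(\log\log x)^{k-1}/\log x$, and it is known that $\#N(1;x)\le x^{3/4+o(1)}$ \cite{AnPoPo}. For $k\ge4$ put
\begin{equation}\label{params}
t:=\lfloor\log_2(k+4)\rfloor-3,\qquad L:=\log\log x,\qquad \rho:=t/L,
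\end{equation}
where $\log_2$ is the logarithm to base $2$. Cohen, Cordwell, Epstein, Kwan, Lott and Miller \cite[Theorem 1.1]{CCEKLM} showed that
\begin{equation}\label{old}
\#N(k;x)\ \asymp_k\ \frac{x}{\log x}\,L^t\qquad(k\ge4,\ x\ge x_0(k)),
\end{equation}
and they gave asymptotic formulae for $4\le k\le 11$. Later papers such as \cite{AMPSZ, FFPSZZ} classify near-perfect numbers of special shapes.

Our first result replaces \eqref{old} by an asymptotic formula valid in the whole range of $k$. For $n\in\cP$, let $\ell(n)$ be the largest size of a set of proper divisors of $n$ with sum $n$. With $\tau(n)$ the number of divisors of $n$, define
\begin{equation}\label{deff}
f_k(n):=t+1-\left\lfloor\log_2\frac{k+1+\min\{\ell(n),k\}}{\tau(n)}\right\rfloor .
\end{equation}
This is a non-negative integer within $4$ of $\log_2\tau(n)$. For $0\le u<1/\log2$, and with $0^0=1$, let
\begin{equation}\label{defC}
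C_k(u):=\frac{1}{\Gamma(1+u)}\lim_{y\to\infty}\ \prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{u}\sum_{\substack{n\in\cP\\ p\mid n\Rightarrow p\le y}}\frac{u^{f_k(n)}}{n}.
\end{equation}
We shall prove that the limit exists and is analytic in $u$.

\begin{thm}\label{main}
Uniformly for all integers $k\ge4$ and all $x\ge16$,
\begin{equation}\label{maineq}
\#N(k;x)\ =\ \Bigl(C_k(\min\{\rho,1\})+O\bigl(L^{-1/2}\bigr)\Bigr)\frac{x}{\log x}\sum_{j=0}^{t}\frac{L^j}{j!}.
\end{equation}
We have $C_k(1)=\delta$, and $C_k(u)\asymp1$ for $0\le u\le1$. In particular,
\begin{equation}\label{order}
\#N(k;x)\ \asymp\ \frac{x}{\log x}\sum_{j=0}^{t}\frac{(\log\log x)^j}{j!}.
\end{equation}
All the implied constants are absolute.
\end{thm}

For fixed $k$, the right side of \eqref{maineq} is asymptotic to $C_k(0)xL^t/(t!\log x)$. Here $C_k(0)$ is the sum of $1/n$ over the $n\in\cP$ with $2^{t+1}\tau(n)\le k+1+\ell(n)$, which for $4\le k\le11$ is the constant $c_k$ of \cite{CCEKLM}.

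The proof of \eqref{old} removes large prime factors one at a time, a bounded number of times, and ends with an explicit list of small near-perfect numbers. We turn this recursion into an exact identity, to which Selberg's method \cite{Se} can be applied for all $k$ at once. No list is needed, and the outcome is a full expansion. Write
\[
D_k(u):=\frac{C_k(u)-\delta}{1-u},\qquad Q(u):=u\log u-u+1,
\]
where $D_k(1)$ is defined by continuity.

\begin{thm}\label{expansion}
For each $k\ge4$ there are polynomials $P_{k,0},P_{k,1},\dots$ of degree at most $t$ with the following property. Fix $\epsilon\in(0,1)$ and an integer $I\ge1$. Uniformly for $4\le k\le(\log x)^{1-\epsilon}$,
\begin{equation}\label{expeq}
\#N(k;x)\ =\ \frac{x}{\log x}\left(\sum_{i=0}^{I-1}\frac{P_{k,i}(L)}{(\log x)^i}+O_{\epsilon,I}\left(\frac{L^t}{t!}\Bigl(\frac{k}{\log x}\Bigr)^I\right)\right).
\end{equation}
In this range $D_k(\rho)\ll_\epsilon1$ and
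\begin{align}
P_{k,0}(L)\ &=\ \delta\sum_{j=0}^t\frac{L^j}{j!}+\Bigl(D_k(\rho)+O_\epsilon\bigl(t/L^2\bigr)\Bigr)\frac{L^t}{t!},\label{P0}\\
P_{k,i}(L)\ &\ll_{\epsilon,i}\ k^i\,\frac{L^t}{t!}\qquad(i\ge1).\label{Pi}
\end{align}
Moreover, if $1<r<1/\log2$ and $k\ge(\log x)^{r\log2}$, then both $\#N(k;x)$ and $\#\cP(x)$ are equal to
\begin{equation}\label{largek}
\delta x+O_r\bigl(x(\log x)^{-Q(r)}\bigr).
\end{equation}
\end{thm}

Since $Q(0.95/\log2)>1/20$, using \eqref{expeq} for $k\le(\log x)^{0.95}$ and \eqref{largek} otherwise gives $\#N(k;x)$ with relative error $O((\log x)^{-1/20})$ for every $k\ge4$. The limiting exponent $Q(1/\log2)=0.086\ldots$ in \eqref{largek} is the Erd\H{o}s--Ford--Tenenbaum constant. It also occurs in Hughes's bound \cite{Hu} for a different problem on sums of distinct divisors.

Finally, we describe how $N(k;x)$ fills up $\cP(x)$. Let $R(k;x):=\cP(x)\setminus N(k;x)$, and let $\Phi$ be the standard normal distribution function.

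\begin{thm}\label{tail}
Fix $\epsilon\in(0,1)$ and $A\ge1$, and let $x$ be sufficiently large.
\begin{enumerate}
\item Uniformly for $k\ge4$,
\[
\frac{\#N(k;x)}{x}\ =\ \delta\,\Phi\Bigl(\frac{\log_2k-L}{\sqrt L}\Bigr)+O\bigl(L^{-1/2}\bigr).
\]
\item Uniformly for $4\le k\le(\log x)^{1-\epsilon}$,
\[
\#R(k;x)\ =\ \Bigl(C_k(\max\{\rho,1\})+O_\epsilon\bigl(L^{-1/2}\bigr)\Bigr)\frac{x}{\log x}\sum_{j>t}\frac{L^j}{j!}.
\]
\item Uniformly for $4\le k\le(\log x)^A$,
\[
\#R(k;x)\ \asymp_A\ \frac{x}{\log x}\sum_{j>t}\frac{L^j}{j!}.
\]
\end{enumerate}
\end{thm}

These results parallel the large deviation estimates for $\tau(n)$ due to Norton and to Balazard, Nicolas, Pomerance and Tenenbaum (see \cite{BNPT}). The additional difficulty here is that neither $\ell(n)$ nor membership in $\cP$ is multiplicative. We prove nothing new for $k\le3$, and for $k\ge\log x$ we do not obtain an asymptotic formula for the complementary count $\#R(k;x)$.

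\subsection{Outline}
Section \ref{prep} contains the analytic lemmas. Section \ref{setup} gives the basic identity and bounds its terms. Theorems \ref{expansion}, \ref{main} and \ref{tail} are then proved, in this order, in Sections \ref{pfexp}, \ref{pfmain} and \ref{pftail}.

\subsection{Notations}
\begin{itemize}
\item The symbols $O$, $\ll$, $\gg$, $\asymp$ have their usual meanings. Implied constants never depend on $k$ unless $k$ appears as a subscript.
\item The letter $p$ denotes a prime. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$.
\item $\sigma(n)$ is the sum of the divisors of $n$, and $\omega(n)$ is the number of its distinct prime factors.
\item $\tau_z(n)$ is defined by $\zeta(s)^z=\sum\tau_z(n)n^{-s}$. Note that $|\tau_z(n)|\le1$ for $|z|\le1$.
\item $[z^j]F(z)$ is the coefficient of $z^j$ in the Taylor series of $F$ at $0$.
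\item With $t,L,\rho$ as in \eqref{params}, we put
\[
T:=\frac{L^t}{t!},\qquad W:=\sum_{0\le j\le t}\frac{L^j}{j!},\qquad W':=\sum_{j>t}\frac{L^j}{j!}.
\]
Thus $W+W'=e^L=\log x$.
\end{itemize}

\section{Preparations}\label{prep}

We start with some classical estimates.

\begin{lem}\label{classical}
\begin{enumerate}
\item For $x\ge y\ge2$, the number of $n\le x$ with $P^+(n)\le y$ is $\ll x\exp(-\log x/(2\log y))$.
\item For $0\le\lambda\le1$ and $x\ge2$, we have $\sum_{n\le x}\tau(n)^\lambda\ll x(\log x)^{2^\lambda-1}$.
\item Let $\pi_j(X):=\#\{n\le X:\omega(n)=j\}$. There is an absolute constant $c_0>0$ such that
\[
\pi_{j+1}(X)\ \ll\ \frac{X}{\log X}\frac{(\log\log X+c_0)^j}{j!}\qquad(j\ge0,\ X\ge3).
\]
If $j\le B\log\log X$ and $X\ge X_0(B)$, then also
\[
\pi_{j+1}(X)\ \gg_B\ \frac{X}{\log X}\frac{(\log\log X)^j}{j!}.
\]
\item Define polynomials $\gamma_i(z)$ by $s^{-1}((s-1)\zeta(s))^z=\sum_{i\ge0}\gamma_i(z)(s-1)^i$, so that $\gamma_0=1$. For $I\ge1$, $|z|\le1$ and $X\ge3$,
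\[
\sum_{n\le X}\tau_z(n)\ =\ X\sum_{i<I}\frac{\gamma_i(z)}{\Gamma(z-i)}(\log X)^{z-1-i}+O_I\Bigl(\frac{X}{(\log X)^I}\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) see \cite[Chapters III.5 and III.3]{Te}. The upper bound in (3) is that of Hardy and Ramanujan \cite{HaRa}, and the lower bound follows from the Sathe--Selberg theorem \cite[Chapter II.6]{Te}. Part (4) is the Selberg--Delange theorem \cite[Chapter II.5]{Te} for $\zeta(s)^z$.
\end{proof}

\begin{lem}\label{shift}
For $I\ge1$, $|z|\le1$, $x\ge16$ and every $d\ge1$,
\[
\sum_{n\le x/d}\tau_z(n)=\frac xd\sum_{i<I}\frac{(\log x)^{z-1-i}}{\Gamma(z-i)}\sum_{j\le i}\gamma_{i-j}(z)\frac{(-\log d)^j}{j!}+O_I\left(\frac xd\Bigl(\frac{\log2d}{\log x}\Bigr)^I\right).
\]
\end{lem}

\begin{proof}
If $d>\sqrt x$, the error term absorbs both the left side and the main term. If $d\le\sqrt x$, apply Lemma \ref{classical}(4) with $X=x/d$. The function $u\mapsto u^{z-1-i}/\Gamma(z-i)$ has $j$th derivative $u^{z-1-i-j}/\Gamma(z-i-j)$. We evaluate it at $\log x-\log d$ by Taylor's formula about $\log x$ with $I-i$ terms. The remainder is $O_I((\log d)^{I-i}(\log x)^{-I})$, and collecting terms gives the result.
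\end{proof}

\begin{lem}\label{smooth}
For $y\ge2$, $0\le\lambda\le1$ and $j\ge0$,
\[
\sum_{P^+(a)\le y}\frac{\tau(a)^\lambda(\log2a)^j}{a}\ \ll_j\ (\log y)^{2^\lambda+j}.
\]
\end{lem}

\begin{proof}
Put $\eta=1/(4\log y)$. Then $(\log2a)^j\ll_j(\log y)^ja^\eta$. For $p\le y$ we have $p^\eta\le e^{1/4}$ and $p^\eta=1+O(\log p/\log y)$. Hence, by Mertens' estimates,
\[
\sum_{P^+(a)\le y}\frac{\tau(a)^\lambda}{a^{1-\eta}}=\prod_{p\le y}\left(1+\frac{2^\lambda}{p}+O\Bigl(\frac{\log p}{p\log y}+\frac1{p^2}\Bigr)\right)\ll(\log y)^{2^\lambda}.\qedhere
\]
\end{proof}

To count integers without small prime factors, we define, for $y\ge2$ and $|z|\le2$,
\[
G_y(s,z):=\prod_{p\le y}(1-p^{-s})^z\prod_{p>y}\Bigl(1+\frac{z}{p^s-1}\Bigr)(1-p^{-s})^z=\sum_{d\ge1}\frac{g_{y,z}(d)}{d^s}.
\]
Comparing Euler products gives
\begin{equation}\label{rough}
\sum_{\substack{b\le X\\P^-(b)>y}}z^{\omega(b)}\ =\ \sum_{d\ge1}g_{y,z}(d)\sum_{n\le X/d}\tau_z(n).
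\end{equation}

\begin{lem}\label{euler}
Let $m\ge2$ and $j\ge0$ be integers, and let $y=P^+(m)$. The function
\[
H_j(m,z):=\sum_{d\ge1}\frac{g_{y,z}(d)(-\log md)^j}{d}
\]
is holomorphic in $|z|<2$, where it satisfies
\begin{equation}\label{Hbound}
H_j(m,z)\ \ll_j\ (\log m)^j(\log y)^{-\Re z}.
\end{equation}
For $|z|\le1$ we also have
\begin{equation}\label{gabs}
\sum_{d\ge1}\frac{|g_{y,z}(d)|(\log2md)^j}{d}\ \ll_j\ (\log m)^{j+1}.
\end{equation}
\end{lem}

\begin{proof}
For $|\xi|<1$ we have $(1+z\xi/(1-\xi))(1-\xi)^z=1+\sum_{\nu\ge2}c_\nu(z)\xi^\nu$, and Cauchy's inequality gives $c_\nu(z)\ll(4/3)^\nu$. As $2^{-0.6}<3/4$, the Dirichlet series of the product over $p>y$ converges absolutely for $\Re s\ge0.6$, and the sum of the absolute values of its terms is $O(1)$. Thus $G_y(s,z)$ is holomorphic for $\Re s>0.6$ and $|z|<2$.

Let $\eta=1/(4\log y)<0.4$. If $|s-1|\le\eta$, then as in Lemma \ref{smooth},
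\[
\sum_{p\le y}\log(1-p^{-s})=-\log\log y+O(1),
\]
so $G_y(s,z)\ll(\log y)^{-\Re z}$. Now $H_j(m,z)$ is the $j$th derivative of $m^{1-s}G_y(s,z)$ at $s=1$. Cauchy's inequality on the circle $|s-1|=1/(4\log m)$ gives \eqref{Hbound}.

If $|z|\le1$, the Taylor coefficients of $(1-\xi)^z$ have modulus at most $1$. Therefore
\[
\sum_d|g_{y,z}(d)|d^{\eta-1}\ll\prod_{p\le y}(1-p^{\eta-1})^{-1}\ll\log y.
\]
Since $(\log2md)^j\ll_j(\log m)^jd^\eta$, this gives \eqref{gabs}.
\end{proof}

In Selberg's method one usually integrates over the circle $|z|=\rho$. We shall control our generating functions only in a smaller region. For $0<r<1/\log2$, put
\[
\cS_r:=\{z\in\mathbb C:\ |z|\le r,\ |z2^{-z}|\le r2^{-r}\},\qquad \cS:=\bigcup_{0<r<1/\log 2}\cS_r.
\]
Up to scaling, $\cS$ is the interior of Szeg\H{o}'s curve \cite{Sz}. The function $r2^{-r}$ increases strictly on $[0,1/\log2]$ to the value $1/(e\log2)$. So the compact set $\cS_r$ contains $[0,r]$ and lies in the interior of $\cS_{r'}$ for $r'>r$. Note that $\cS_1$ contains the disc $|z|\le1/4$, whereas $-1/2\notin\cS$. The next lemma shows that information on $\cS$ is enough.

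\begin{lem}\label{saddle}
Let $0<r<r'<1/\log2$. Suppose that $F$ is holomorphic on $\cS$ and that $|F|\le M$ on $\cS_{r'}$. If $\rho=t/L\le r$, then
\[
[z^t]\,F(z)e^{zL}\ =\ \Bigl(F(\rho)+O_{r,r'}\bigl(Mt/L^2\bigr)\Bigr)T.
\]
\end{lem}

\begin{proof}
We may assume that $t\ge1$. Let $E(z)=F(z)-F(\rho)-F'(\rho)(z-\rho)$. A fixed neighbourhood of $\cS_r$ lies in $\cS_{r'}$, so Cauchy's inequalities give $E(z)\ll M|z-\rho|^2$ on $\cS_r$. Since $[z^t](z-\rho)e^{zL}=0$, it suffices to bound $[z^t]E(z)e^{zL}$.

By Lagrange inversion, the local inverse of $v=z2^{-z}$ at $0$ is
\[
z=\psi(v):=\sum_{n\ge1}\frac{(n\log2)^{n-1}}{n!}v^n,\qquad |v|<\frac1{e\log2}.
\]
By analytic continuation, $\psi(v)2^{-\psi(v)}=v$ on this disc, and $\psi(u2^{-u})=u$ for $0\le u<1/\log2$. The coefficients of $\psi$ are positive, so $\psi$ maps the circle $|v|=u2^{-u}$ into $\cS_u$. Substituting $z=\psi(v)$ in Cauchy's formula gives
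\[
[z^t]E(z)e^{zL}=\frac1{2\pi\mathrm i}\oint_{|v|=v_0}\frac{E(z)\,e^{z(L-t\log2)}}{1-z\log2}\,\frac{dv}{v^{t+1}}.
\]
This holds for small $v_0>0$, and hence for all $v_0<1/(e\log2)$.

Take $v_0=\rho2^{-\rho}$ and $v=v_0e^{\mathrm i\theta}$ with $|\theta|\le\pi$. Then $z\in\cS_\rho\subset\cS_r$. Using the positivity of the coefficients again, we get
\[
\rho-\Re z\ge v_0(1-\cos\theta)\gg\rho\theta^2,\qquad |z-\rho|\le|\theta|v_0\psi'(v_0)=\frac{\rho|\theta|}{1-\rho\log2}.
\]
Also $L-t\log2\ge(1-r\log2)L$ and $|1-z\log2|\ge1-r\log2$, while $e^{\rho(L-t\log2)}v_0^{-t}=(eL/t)^t$. So for some $c=c(r)>0$ the integral is
\[
\ll M\rho^2\Bigl(\frac{eL}{t}\Bigr)^t\int_{-\pi}^{\pi}\theta^2e^{-ct\theta^2}\,d\theta\ \ll\ \frac{M\rho^2}{t^{3/2}}\Bigl(\frac{eL}{t}\Bigr)^t\ \ll\ \frac{Mt}{L^2}\,T,
\]
by Stirling's formula.
\end{proof}

We close the section with some facts about the Poisson distribution.

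\begin{lem}\label{poisson}
Let $L\ge1$. Then $T\ll e^LL^{-1/2}$ and
\begin{equation}\label{BE}
e^{-L}W=\Phi\Bigl(\frac{t-L}{\sqrt L}\Bigr)+O(L^{-1/2}).
\end{equation}
If $\rho\le1$, then $|T-(1-\rho)W|\le L^{-1/2}W$. If $\rho\ge1$, then $|T-(\rho-1)W'|\le2L^{-1/2}W'$.
\end{lem}

\begin{proof}
The first two statements follow from Stirling's formula and the Berry--Esseen theorem. Put $a_j=L^j/j!$. From $ja_j=La_{j-1}$ we get
\[
T-(1-\rho)W=\frac1L\sum_{j\le t}(t-j)a_j,\qquad T-(\rho-1)W'=\frac1L\sum_{j>t}(j-t)a_j.
\]
The same relation gives, for $t\le L$ and for $t\ge L$ respectively,
\begin{align*}
\sum_{j\le t}(t-j)^2a_j&=t\sum_{j<t}(t-j)a_j-L\sum_{j<t}(t-j-1)a_j\ \le\ LW,\\
\sum_{j>t}(j-t-1)^2a_j&=L\sum_{j>t}(j-t)a_j-(t+1)\sum_{j>t}(j-t-1)a_j\ \le\ LW'.
\end{align*}
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Outline of Theorems \ref{main} and \ref{expansion}}\label{setup}

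Let $k\ge4$. By definition, $n$ is $k$-near-perfect if and only if $n\in\cP$ and $\tau(n)\le k+1+\ell(n)$. We shall see in Section \ref{many} that for $k\le(\log x)^{1-\epsilon}$ it is enough to count
\[
N^*(k;x):=\{n\in N(k;x):\ \tau(n)\le2k+1\}.
\]
This set is described exactly by the function $f_k$.

\begin{prop}\label{fprop}
For $n\in\cP$ we have $f_k(n)\ge0$ and
\begin{equation}\label{fsize}
\log_2\tau(n)-4\ <\ f_k(n)\ <\ \log_2\tau(n)-1.
\end{equation}
Furthermore, $f_k(n)\le t+1$ if and only if $n$ is $k$-near-perfect and $\tau(n)\le2k+1$.
\end{prop}

\begin{proof}
Since $n/2+n/3<n$, we have $3\le\ell(n)\le\tau(n)-1$. Put $K=k+1+\min\{\ell(n),k\}$. From $2^{t+3}\le k+4<2^{t+4}$ we get $2^{t+3}\le K<2^{t+5}$, which gives \eqref{fsize}.

If $f_k(n)<0$, then $2^{t+2}\tau(n)\le K\le k+\tau(n)$. As $\tau(n)\ge4$, this forces $4(2^{t+2}-1)\le k$, contrary to $k+4<2^{t+4}$. Finally, $f_k(n)\le t+1$ is equivalent to $\tau(n)\le K$.
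\end{proof}

We therefore study the sum over $n\le x$ of
\[
F_z(n):=\begin{cases}z^{f_k(n)}&\text{if }n\in\cP,\\0&\text{otherwise.}\end{cases}
\]
Appending a large prime factor to $n$ usually multiplies $F_z(n)$ by $z$. The next definition isolates the exceptions.

\begin{defi}
For $m>1$, write $m=m^-p^\nu$ with $p=P^+(m)$ and $p\nmid m^-$, and put
\[
w_z(m):=F_z(m)-zF_z(m^-).
\]
Call $m$ \emph{critical} if $\nu\ge2$, or if $p$ divides the sum of a non-empty set of divisors of $m^-$. A critical $m$ is \emph{heavy} if $\nu=1$ and $\tau(m)>\log p$, and \emph{light} otherwise. Let $\cM$ be the set of critical numbers, and let
\[
\cM_k:=\{m\in\cM:\ \tau(m^-)\le2k+1\}.
\]
\end{defi}

The notions critical, heavy and light do not depend on $k$. Observe that
\begin{equation}\label{heavysmall}
\log P^+(m)<4k+2\qquad\text{for all heavy }m\in\cM_k.
\end{equation}

The following identity is our substitute for the recursion of \cite[Section 5]{CCEKLM}. Splitting an integer into a structured initial part and a cofactor without small primes is also familiar from the study of practical numbers \cite{PoTh, We}.

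\begin{prop}\label{identity}
For every $n\ge1$,
\begin{equation}\label{ideq}
F_z(n)\ =\sum_{\substack{mb=n,\ m\in\cM\\P^-(b)>P^+(m)}}w_z(m)\,z^{\omega(b)}.
\end{equation}
If $m\in\cM\setminus\cM_k$, then the polynomial $w_z(m)$ is divisible by $z^{t+2}$.
\end{prop}

\begin{proof}
Suppose that $m>1$ is not critical, so that $m=m^-p$. Consider a representation of $m$ as a sum of distinct proper divisors. The terms not divisible by $p$ are divisors of $m^-$, and their sum is a multiple of $p$. Hence there are no such terms. The representations of $m$ are thus exactly those of $m^-$, multiplied by $p$. It follows that $m\in\cP$ if and only if $m^-\in\cP$, and in that case $\ell(m)=\ell(m^-)$ and $f_k(m)=f_k(m^-)+1$. So $w_z(m)=0$.

Now write $n=p_1^{\nu_1}\cdots p_h^{\nu_h}$ with $p_1<\dots<p_h$, and let $n_j=p_1^{\nu_1}\cdots p_j^{\nu_j}$. Since $F_z(1)=0$, the sum $\sum_{j=1}^hw_z(n_j)z^{h-j}$ telescopes to $F_z(n)$. This proves \eqref{ideq}.

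If $m\in\cM\setminus\cM_k$, then $\tau(m)>\tau(m^-)>2k+1$. By Proposition \ref{fprop}, both $F_z(m)$ and $F_z(m^-)$ are then divisible by $z^{t+2}$.
\end{proof}

To use \eqref{ideq} we need to know that critical numbers are sparse. The light ones are rare because $m^-$ has few subset sums. The heavy ones are rare because they have unusually many divisors, and this is where the region $\cS$ arises.

\begin{prop}\label{sparse}
Let $j\ge0$. Then
\begin{equation}\label{light}
\sum_{m\ \mathrm{light}}\frac{\tau(m)(\log m)^j}{m}\ \ll_j\ 1,
\end{equation}
\begin{equation}\label{Mk}
\sum_{m\in\cM_k}\frac{(\log m)^j}{m}\ \ll_j\ k^{j+1}.
\end{equation}
For $0<r<1/\log2$ there is $c=c(r)>0$ such that, for $z\in\cS_r$ and $y\ge2$,
\begin{equation}\label{heavy}
\sum_{\substack{m\ \mathrm{heavy}\\y\le P^+(m)<y^2}}\frac{|w_z(m)H_j(m,z)|}{m}\ \ll_{r,j}\ (\log y)^{j-c}.
\end{equation}
\end{prop}

\begin{proof}
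Write $m=ap^\nu$ with $a=m^-$, and note that $\log m\ll\nu(\log p)(\log2a)$. By Lemma \ref{smooth}, the terms of \eqref{light} with $\nu\ge2$ contribute
\[
\ll_j\sum_p\sum_{\nu\ge2}\frac{\nu^{j+1}(\log p)^{2j+2}}{p^\nu}\ll_j1.
\]
Next consider the light $m=ap$ with $y\le p<2y$. Here $\tau(a)\le\frac12\log p$, so $a$ has at most $\sqrt{2y}$ sets of divisors. Each non-empty set has a positive sum at most $a^2$. Given $a$, there are therefore $O(\sqrt y\log2a)$ choices for $p$. By Lemma \ref{smooth}, these $m$ contribute $O_j(y^{-1/2}(\log y)^{2j+3})$. Summing over $y=2,4,8,\dots$ proves \eqref{light}.

The bound \eqref{Mk} follows from \eqref{light}, \eqref{heavysmall} and Lemma \ref{smooth} with $\lambda=0$ and $y=e^{4k+2}$.

For \eqref{heavy}, put $u=\max\{|z|,1/8\}$, $\lambda=\log_2u$ and $\lambda_0=\log_2(1/\log2)$. Then $-3\le\lambda<\lambda_0$ and $0<\lambda_0<1$. For $m$ in the sum we have $\tau(m)=2\tau(m^-)$ and $\tau(m)>\log y$. So Proposition \ref{fprop} gives
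\[
w_z(m)\ \ll\ \tau(m)^\lambda\ \le\ \tau(m)^{\lambda_0}(\log y)^{\lambda-\lambda_0}.
\]
By \eqref{Hbound} and Lemma \ref{smooth}, the sum in \eqref{heavy} is $O_j((\log y)^{j+\beta})$, where
\[
\beta=\lambda-\lambda_0+2^{\lambda_0}-\Re z=\log_2\bigl(u2^{-\Re z}\,e\log2\bigr).
\]
If $u=|z|$, then $u2^{-\Re z}\le r2^{-r}$. Otherwise $u2^{-\Re z}\le2^{1/8}/8$. Both bounds are less than $1/(e\log2)$, so $\beta\le-c(r)<0$.
\end{proof}

\section{Proof of Theorem \ref{expansion}}\label{pfexp}

We may assume throughout that $x$ is large in terms of the fixed parameters.

\subsection{Near-perfect numbers with many divisors}\label{many}

We claim that, for every $B\ge1$ and for $4\le k\le(\log x)^{1-\epsilon}$,
\begin{equation}\label{star}
\#N(k;x)-\#N^*(k;x)\ \ll_{\epsilon,B}\ \frac{x}{(\log x)^B}.
\end{equation}
The argument is that of Pollack and Shevelev \cite{PoSh}, with the dependence on $k$ made explicit.

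Let $y=\exp((\log x)^{1-\epsilon/2})$. We discard the $n\le x$ with $P^+(n)\le y$, those with $p^2\mid n$ for some $p>y$, and those with $\tau(n)>(\log x)^{B+1}$. By Lemma \ref{classical}(1), (2), there are $O(x/(\log x)^B)$ of these.

A remaining $n\in N(k;x)\setminus N^*(k;x)$ has the form $n=ap$ with $p>y$, $p\nmid a$ and $\tau(a)>k$. Take a representation of $n$ that omits at most $k$ proper divisors. It uses at least one divisor of $a$, and the sum of the divisors of $a$ that it uses is a multiple of $p$. Given $a$, this sum is one of at most $(\tau(a)+1)^k\le(\log x)^{(B+1)k}$ positive integers not exceeding $x^2$. The number of choices for $p$ is thus $O((\log x)^{(B+1)k+1})=O(\sqrt y)$. As $a\le x/y$, there are $O(x/\sqrt y)$ such $n$. This proves \eqref{star}.

\subsection{The coefficient functions}

For $z\in\cS$ and $i\ge0$, define
\begin{align}
A_i(z)&:=\sum_{j\le i}\frac{\gamma_{i-j}(z)}{j!}\sum_{m\in\cM_k}\frac{w_z(m)H_j(m,z)}{m},\nonumber\\
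C_k(z)&:=\frac1{\Gamma(1+z)}\sum_{m\in\cM}\frac{w_z(m)H_0(m,z)}{m}.\label{Cseries}
\end{align}
We check below that \eqref{Cseries} agrees with \eqref{defC}.

For $|z|<2$, Proposition \ref{fprop} and \eqref{Hbound} give
\[
w_z(m)H_j(m,z)\ll_j\tau(m)(\log m)^{j+2}.
\]
By \eqref{light}, the sums over light $m$ converge uniformly and are $O_j(1)$. Split the heavy $m$ into the blocks $y\le P^+(m)<y^2$, where $y=2^{2^h}$ and $h\ge0$. The sum over each block converges uniformly by Lemma \ref{smooth}, and it is bounded on $\cS_r$ by \eqref{heavy}. The series $\sum_h(\log y)^{-c}$ converges, and by \eqref{heavysmall} only blocks with $\log y<4k+2$ occur in $A_i$. Hence $A_i$ and $C_k$ are holomorphic on $\cS$, and
\begin{equation}\label{ACbound}
A_i(z)\ll_{r,i}k^i,\qquad C_k(z)\ll_r1\qquad(z\in\cS_r).
\end{equation}
By the last statement of Proposition \ref{identity},
\begin{equation}\label{agree}
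C_k(z)-\frac{A_0(z)}{\Gamma(1+z)}\quad\text{vanishes to order at least $t+2$ at }z=0.
\end{equation}

Now let $0\le u<1/\log2$. Divide \eqref{ideq} by $n$ and sum over $n$ with $P^+(n)\le y$. Since $H_0(m,u)=G_{P^+(m)}(1,u)$, we obtain
\[
G_y(1,u)\sum_{P^+(n)\le y}\frac{F_u(n)}{n}\ =\sum_{\substack{m\in\cM\\P^+(m)\le y}}\frac{w_u(m)H_0(m,u)}{m}.
\]
As $y\to\infty$ we have $G_y(1,u)\sim\prod_{p\le y}(1-1/p)^u$. So the limit in \eqref{defC} exists, and \eqref{defC} agrees with \eqref{Cseries}. In particular, $\delta^*:=C_k(1)$ does not depend on $k$. We first prove \eqref{P0} with $\delta^*$ in place of $\delta$, also in the definition of $D_k$. In Section \ref{density} we show that $\delta^*=\delta$.

\subsection{The expansion}

By Propositions \ref{fprop} and \ref{identity},
\[
\#N^*(k;x)=[z^{t+1}]\frac1{1-z}\sum_{n\le x}F_z(n)=[z^{t+1}]\frac{U(z)}{1-z},
\]
where
\[
U(z):=\sum_{m\in\cM_k}w_z(m)\sum_{\substack{b\le x/m\\P^-(b)>P^+(m)}}z^{\omega(b)}.
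\]
Let $|z|=1/4$, so that $z\in\cS_1$ and $|w_z(m)|\le2$. Let $J\ge1$. We insert \eqref{rough} and apply Lemma \ref{shift} with $md$ and $J$ in place of $d$ and $I$. By \eqref{gabs} and \eqref{Mk}, the total error is
\[
\ll_J\ \frac{x}{(\log x)^J}\sum_{m\in\cM_k}\frac{(\log m)^{J+1}}{m}\ \ll_J\ \frac{xk^{J+2}}{(\log x)^J}.
\]
The same bounds show that the main terms may be rearranged. Thus
\[
U(z)=\frac{x}{\log x}\sum_{i<J}\frac{A_i(z)e^{zL}}{\Gamma(z-i)(\log x)^i}+O_J\Bigl(\frac{xk^{J+2}}{(\log x)^J}\Bigr).
\]
The function $1/\Gamma(z-i)$ vanishes at $z=0$, so
\[
P_{k,i}(X):=[z^t]\,\frac{A_i(z)\,e^{zX}}{z(1-z)\Gamma(z-i)}
\]
is a polynomial in $X$ of degree at most $t$. Since $4^{t+1}\le k^2$, Cauchy's formula on $|z|=1/4$ gives
\begin{equation}\label{crude}
\#N^*(k;x)=\frac{x}{\log x}\sum_{i<J}\frac{P_{k,i}(L)}{(\log x)^i}+O_J\Bigl(\frac{xk^{J+4}}{(\log x)^J}\Bigr).
\end{equation}

Suppose now that $k\le(\log x)^{1-\epsilon}$. As $2^t\le k$, we have $\rho\le r:=(1-\epsilon)/\log2$. We use Lemma \ref{saddle} with $r'=(1-\epsilon/2)/\log2$. For $i\ge1$ the function $1/(z(1-z)\Gamma(z-i))$ is entire, so \eqref{ACbound} gives \eqref{Pi}. For $i=0$, \eqref{agree} gives
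\[
P_{k,0}(L)=[z^t]\frac{C_k(z)e^{zL}}{1-z}=\delta^*W+[z^t]D_k(z)e^{zL}.
\]
Here $D_k(z)=(C_k(z)-\delta^*)/(1-z)$ is holomorphic on $\cS$. It is $O_\epsilon(1)$ on $\cS_{r'}$, by \eqref{ACbound} and the maximum principle on a small fixed disc about $1$. Lemma \ref{saddle} now gives \eqref{P0}.

Finally, choose $J$ with $\epsilon J\ge I+5$, and take $B=I+1$ in \eqref{star}. The errors in \eqref{star} and \eqref{crude} are then $O(x(\log x)^{-I-1})$. This is acceptable in \eqref{expeq}, because $t!\le((t+1)/2)^t\le L^t$ and so $T\ge1$. The terms of \eqref{crude} with $I\le i<J$ are acceptable by \eqref{Pi}. This proves \eqref{expeq}.

\subsection{Large values of $k$}\label{density}

Fix $1<r<1/\log2$ and let $k_0=\lfloor(\log x)^{r\log2}\rfloor$. For $k=k_0$ we have $t=rL+O(1)$, and hence
\[
T+W'=\sum_{j\ge t}\frac{L^j}{j!}\le r^{-t}e^{rL}\ll(\log x)^{1-Q(r)}.
\]
By what we have proved,
\[
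\#N(k_0;x)=\frac{x}{\log x}\bigl(\delta^*W+O_r(T)\bigr)=\delta^*x+O_r\bigl(x(\log x)^{-Q(r)}\bigr).
\]
Every $n\in R(k_0;x)$ has $\tau(n)>k_0$. So Lemma \ref{classical}(2) with $\lambda=\log_2r$ gives
\[
\#R(k_0;x)\ll k_0^{-\lambda}x(\log x)^{r-1}\ll x(\log x)^{-Q(r)}.
\]
For $k\ge k_0$ we have $N(k_0;x)\subset N(k;x)\subset\cP(x)$. Thus both $\#N(k;x)$ and $\#\cP(x)$ equal $\delta^*x+O_r(x(\log x)^{-Q(r)})$. As $Q(r)>0$, it follows that $\delta^*=\delta$. Theorem \ref{expansion} is proved. \qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{The size of $C_k$}

We have shown that $C_k(1)=\delta$, and the upper bound for $C_k$ is in \eqref{ACbound}. For the lower bound, keep in \eqref{defC} only the terms $n=6b$ with $b$ squarefree and coprime to $6$. These are pseudoperfect, since $6b=b+2b+3b$. By \eqref{fsize}, $f_k(6b)\in\{\omega(b)-1,\omega(b)\}$, so $u^{f_k(6b)}\ge u^{\omega(b)}/2$. Therefore, uniformly for $0\le u<1/\log2$,
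\begin{equation}\label{Clower}
C_k(u)\ \ge\ \frac{3^{-u}}{12\,\Gamma(1+u)}\prod_{p>3}\Bigl(1+\frac up\Bigr)\Bigl(1-\frac1p\Bigr)^u\ \gg\ 1.
\end{equation}

\subsection{The asymptotic formula}

For bounded $x$, both \eqref{maineq} and \eqref{order} are trivial, because $1\le W\le\log x$ and $1\le\#N(k;x)\le x$. For large $x$, \eqref{order} follows from \eqref{maineq} and the bounds for $C_k$. So it remains to prove \eqref{maineq} for large $x$.

Theorem \ref{expansion} with $I=1$ shows that, for $k\le(\log x)^{1-\epsilon}$,
\begin{equation}\label{twoterm}
\#N(k;x)=\frac{x}{\log x}\Bigl(\delta W+D_k(\rho)T+O_\epsilon(T/L)\Bigr).
\end{equation}
In this section we take $\epsilon=1/20$.

Suppose first that $\rho\le1$. Then $k<2^{t+4}\le16(\log x)^{\log2}$, so \eqref{twoterm} applies. Since $\delta=C_k(\rho)-(1-\rho)D_k(\rho)$, Lemma \ref{poisson} gives
\[
\delta W+D_k(\rho)T=C_k(\rho)W+D_k(\rho)\bigl(T-(1-\rho)W\bigr)=\bigl(C_k(\rho)+O(L^{-1/2})\bigr)W.
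\]
As $T\le W$, this proves \eqref{maineq} for $\rho\le1$.

Next we show that, for all $k\ge4$,
\begin{equation}\label{gauss}
\#N(k;x)=\delta xe^{-L}W+O(xL^{-1/2}).
\end{equation}
For $k\le(\log x)^{0.95}$ this follows from \eqref{twoterm} and the bound $T\ll e^LL^{-1/2}$. For larger $k$ we have $t\ge1.3L$, so $e^{-L}W=1+O(L^{-1/2})$ by \eqref{BE}, and \eqref{gauss} follows from \eqref{largek}.

If $\rho\ge1$, then $W\gg e^L$ by \eqref{BE}. In that case \eqref{gauss} gives \eqref{maineq}, since $C_k(1)=\delta$. \qed

\section{Proof of Theorem \ref{tail}}\label{pftail}

Part (1) follows from \eqref{gauss} and \eqref{BE}, because $t=\log_2k+O(1)$ and $\Phi'$ is bounded.

For part (2), put $r_1=\max\{1,(1-\epsilon)/\log2\}$ and fix $r\in(r_1,1/\log2)$. Subtracting \eqref{twoterm} from the estimate \eqref{largek} for $\#\cP(x)$, we get
\begin{equation}\label{Req}
\#R(k;x)=\frac{x}{\log x}\Bigl(\delta W'-D_k(\rho)T+O_\epsilon\bigl(T/L+(\log x)^{1-Q(r)}\bigr)\Bigr).
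\end{equation}
If $\rho\le1$, then $W'\gg e^L$ and $T\ll e^LL^{-1/2}$ by Lemma \ref{poisson}. The bracket in \eqref{Req} is then $(\delta+O_\epsilon(L^{-1/2}))W'$, as required.

If $1<\rho\le r_1$, then Stirling's formula gives
\[
W'\ \ge\ \frac{L^{t+1}}{(t+1)!}\ \gg\ T\ \gg\ L^{-1/2}(\log x)^{1-Q(\rho)}.
\]
Since $Q(\rho)\le Q(r_1)<Q(r)$, the error term in \eqref{Req} is $O_\epsilon(W'/L)$. By Lemma \ref{poisson},
\begin{align*}
\delta W'-D_k(\rho)T&=C_k(\rho)W'-D_k(\rho)\bigl(T-(\rho-1)W'\bigr)\\
&=\bigl(C_k(\rho)+O_\epsilon(L^{-1/2})\bigr)W'.
\end{align*}
This proves part (2).

For $k\le(\log x)^{0.95}$, part (3) follows from part (2), \eqref{ACbound} and \eqref{Clower}. So suppose that $(\log x)^{0.95}<k\le(\log x)^A$. Then $1.3\le\rho\le2A$. Hence $W'\asymp_AT$ and $T\ge(\log x)^{-O_A(1)}$.

For the lower bound, consider $n=6bp$ with $b\le x^{1/3}$, $\omega(b)=t+4$ and $\sqrt x<p\le x/(6b)$. These numbers are distinct and pseudoperfect. As $p>\sigma(6b)$, reduction modulo $p$ shows that no representation of $n$ uses a divisor of $6b$. At least $2^{t+4}>k$ proper divisors are thus omitted, and $n\in R(k;x)$. By the prime number theorem and Lemma \ref{classical}(3),
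\[
\#R(k;x)\gg\frac{x}{\log x}\sum_{\substack{b\le x^{1/3}\\\omega(b)=t+4}}\frac1b\ge\frac{x}{\log x}\int_{x^{1/4}}^{x^{1/3}}\frac{\pi_{t+4}(X)}{X^2}\,dX\gg_A\frac{xT}{\log x}.
\]

For the upper bound, note that each $n\in R(k;x)$ has $\tau(n)>k\ge2^{t+2}$. What we need is thus a standard tail bound for $\tau(n)$ (compare \cite{BNPT}), and we include its proof. Write $n=ab$ with $a$ squarefull, $b$ squarefree and $\gcd(a,b)=1$. There are $O(x^{3/4})$ integers $n\le x$ with $a>\sqrt x$ or $b=1$. For the others, $\omega(b)-1\ge t-\log_2\tau(a)$.

Put $L_1=L+c_0$ and $\rho_1=t/L_1\in[1.2,2A]$. Since $t^j/j!\le t^t/t!$, we have
\[
\frac{L_1^j}{j!}\le\rho_1^{t-j}\frac{L_1^t}{t!}\ll_A\rho_1^{t-j}T\qquad(j\ge0).
\]
By Lemma \ref{classical}(3), the number of the remaining $n$ is therefore
\[
\ll_A\ \frac{xT}{\log x}\sum_{a\ \mathrm{squarefull}}\frac1a\sum_{j\ge t-\log_2\tau(a)}\rho_1^{t-j}\ \ll\ \frac{xT}{\log x}\sum_{a\ \mathrm{squarefull}}\frac{\tau(a)^{\log_2(2A)}}{a}.
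\]
The last series converges, and part (3) follows. \qed

\end{document}
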